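# A short proof of the magnetic Bourgain–Brezis–Mironescu formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinamonti, Squassina and Vecchi proved that rescaled magnetic Gagliardo seminorms converge, as $s\nearrow1$, to the magnetic Sobolev energy or the magnetic total variation. We derive both statements from one integration by parts. The proof treats Sobolev and $BV$ functions together and never approximates the function by smooth ones. It requires the potential to be only locally bounded and Borel, rather than $C^2$. It also gives a version of the formula on every bounded open set.

## 1. Introduction

### The theorem

Fix $1\le p<\infty$. Let $A:\mathbb R^N\to\mathbb R^N$ be a locally bounded Borel function. We use the definitions of [PSV]. For $z\in\mathbb C^k$, put
$$|z|_p=(|\Re z|^p+|\Im z|^p)^{1/p},$$
where $|\cdot|$ is the Euclidean norm. Let $\mathbb S$ be the unit sphere of $\mathbb R^N$, with surface measure $d\omega$. The constant $Q_{p,N}$ is defined by
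$$
\int_{\mathbb S}|\omega\cdot\xi|^p\,d\omega=p\,Q_{p,N}\,|\xi|^p\qquad(\xi\in\mathbb R^N).\tag{1}
$$

For a locally integrable complex function $u$ on an open set $\Omega$, let $D_Au=\nabla u-iAu$ in the sense of distributions. The space $W^{1,p}_A(\Omega)$ consists of the $u\in L^p(\Omega)$ with $D_Au\in L^p(\Omega)$. The space $BV_A(\Omega)$ consists of the $u\in L^1(\Omega)$ for which
$$
|Du|_A(\Omega)=\sup_\varphi\int_\Omega(\Re u\,\operatorname{div}\varphi-A\cdot\varphi\,\Im u)\,dx+\sup_\varphi\int_\Omega(\Im u\,\operatorname{div}\varphi+A\cdot\varphi\,\Re u)\,dx
$$
is finite. The suprema are over $\varphi\in C_c^\infty(\Omega;\mathbb R^N)$ with $|\varphi|\le1$. The two integrals are $-\langle\Re D_Au,\varphi\rangle$ and $-\langle\Im D_Au,\varphi\rangle$. Thus $|Du|_A$ is the sum of the variation measures of $\Re D_Au$ and $\Im D_Au$.

A bounded open set $\Omega$ is an *extension domain* if, for each open $W\supset\overline\Omega$, there is a bounded linear extension operator $E:BV_A(\Omega)\to BV_A(\mathbb R^N)$ with $Eu=0$ outside $W$ and $|DEu|_A(\partial\Omega)=0$ for all $u$.

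For a Borel set $F$ of pairs of points in the domain of $u$, write
$$
I_s(F)=(1-s)\iint_F\frac{\big|u(x)-e^{i(x-y)\cdot A(\frac{x+y}2)}u(y)\big|_p^p}{|x-y|^{N+ps}}\,dx\,dy .
$$

**Theorem 1.** *Let $A:\mathbb R^N\to\mathbb R^N$ be locally bounded and Borel.*

*(a) If $p=1$, $\Omega$ is a bounded extension domain and $u\in BV_A(\Omega)$, then*
$$\lim_{s\nearrow1}I_s(\Omega\times\Omega)=Q_{1,N}\,|Du|_A(\Omega).$$

*(b) If $1\le p<\infty$, $\Omega$ is a bounded Lipschitz domain and $u\in W^{1,p}_A(\Omega)$, then*
$$\lim_{s\nearrow1}I_s(\Omega\times\Omega)=Q_{p,N}\int_\Omega|\nabla u-iAu|_p^p\,dx.$$

For $A\in C^2$ this is the main theorem of Pinamonti, Squassina and Vecchi [PSV, Theorem 1.1].

### Previous results

For $A=0$, the formula is due to Bourgain, Brezis and Mironescu [BBM] for Sobolev functions, and to Dávila [D] for $BV$ functions; see also Ponce [P]. Squassina and Volzone [SV] proved (b) for $p=2$ and $A\in C^2$.

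On the whole space, with $A$ Lipschitz, Nguyen, Pinamonti, Squassina and Vecchi [NPSV] treated $p>1$. Nguyen and Squassina [NS] extended this to $p=1$, to $BV_A(\mathbb R^N)$ and to anisotropic kernels. Theirs is the shortest treatment of the magnetic $BV$ formula known to me. It does not cover bounded domains.

The proofs in [PSV] and [NS] have the same three stages.

1. Compute the limit for smooth $u$.
2. Use a uniform bound and density to pass to Sobolev functions.
3. For $BV_A$, where smooth functions are not dense, start again with a mollification of $u$. Mollification commutes neither with $D_A$ nor with the nonlocal phase. This requires two commutator estimates, both using derivatives of $A$, and a separate sharp upper bound.

### What is new

The proof below needs none of these stages. It consists of one lemma, one change of variables and two set inclusions.

The lemma replaces the magnetic difference quotient by the average of $\omega\cdot D_Au$ along a segment. The error tends to zero in $L^p$ for every $u\in L^p$, so no derivative of $u$ or $A$ is needed to control it. Moving the average onto a test function then gives the sharp upper and lower bounds together, for all $p$ and for measures.

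This also yields two improvements, which to my knowledge are new. The potential need not be continuous. Moreover, the formula holds on *every* bounded open set if one integrates only over pairs joined by a segment in the set (Theorem 2).

Besides elementary integration theory, we use only two textbook results:

- the Riesz representation theorems, in the form recalled in Section 2;
- in (b), the Sobolev extension theorem: on a bounded Lipschitz domain $\Omega$, every function in $W^{1,p}(\Omega)$ is the restriction of a function in $W^{1,p}(\mathbb R^N)$ [EG, §4.4].

We use no result of [PSV], and we do not use the non-magnetic formula.

### Sources of the ideas

Comparing difference quotients with derivatives by duality is classical [B, Proposition 9.3]. Li and Wang [LW] argue one direction at a time for $A=0$ and $p=1$, using slicing of $BV$ functions for the upper bound and duality for the lower bound. Ponce and Spector [PS] use continuity of translations to handle an integrable first-order correction in a related formula. Restricting the admissible pairs to handle rough domains appears in [DD, LW], and energies restricted to pairs joined by a segment are studied in [KW].

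## 2. One norm for both cases

Let $p'$ be the exponent conjugate to $p$. For an $\mathbb R^k$-valued distribution $S$ on an open set $U$, define
$$
\|S\|_U=\sup\big\{\langle S,\varphi\rangle:\ \varphi\in C_c^\infty(U;\mathbb R^k),\ \|\varphi\|_{L^{p'}}\le1\big\}\in[0,\infty].
$$
For a $\mathbb C^k$-valued distribution $T$, put $\|T\|_U^p=\|\Re T\|_U^p+\|\Im T\|_U^p$.

If $T$ is an $L^p$ function, then $\|T\|_U^p=\int_U|T|_p^p\,dx$. If $p=1$, then $\|D_Au\|_U=|Du|_A(U)$ by definition. So both right-hand sides in Theorem 1 equal $Q_{p,N}\|D_Au\|_\Omega^p$.

Suppose $\|S\|_U<\infty$. By the Riesz representation theorems, $S=f\lambda$ with $f\in L^p(\lambda)$. Here $\lambda$ is Lebesgue measure if $p>1$, and the variation measure of $S$ if $p=1$. For open $W\subset U$ we have $\|S\|_W^p=\int_W|f|^p\,d\lambda$. When $k=N$ we likewise have $\|\omega\cdot S\|_W^p=\int_W|\omega\cdot f|^p\,d\lambda$.

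Apply this to the real and imaginary parts of $D_Au$. If $\|D_Au\|_U<\infty$, there is a finite Borel measure $m$ on $U$ with
$$
m(W)=\|D_Au\|_W^p\qquad\text{for all open }W\subset U.\tag{2}
$$
Moreover, by (1) and Fubini's theorem,
$$
\|\omega\cdot D_Au\|_U\le\|D_Au\|_U\quad(\omega\in\mathbb S),\qquad
\int_{\mathbb S}\|\omega\cdot D_Au\|_U^p\,d\omega=p\,Q_{p,N}\|D_Au\|_U^p.\tag{3}
$$

## 3. The lemma

Let $U$ be any bounded open set and let $u\in L^p(U;\mathbb C)$. For $\omega\in\mathbb S$ and $r>0$, consider the open set
$$U_r=\{y:\ \text{the segment }[y,y+r\omega]\text{ lies in }U\}.$$
Define
$$
q_r(y)=\frac{u(y+r\omega)-e^{ir\omega\cdot A(y+r\omega/2)}u(y)}{r},\qquad g(r,\omega)=\|q_r\|_{U_r}.
$$

**Lemma.** *There is a finite constant $C$, independent of $r$ and $\omega$, such that*
$$
g(r,\omega)\le\|\omega\cdot D_Au\|_U+C .
$$
*Moreover, $g(r,\omega)\to\|\omega\cdot D_Au\|_U$ as $r\searrow0$, for each $\omega\in\mathbb S$.*

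*Proof.* Fix $\omega$. Put $a=\omega\cdot A$ on $U$ and $K=\sup_U|A|$. Let
$$T=\omega\cdot D_Au=\partial_\omega u-iau,$$
a distribution on $U$. Write $\tau_tf=f(\cdot+t\omega)$, and set $u=a=0$ outside $U$ so that all translates are defined. We compare $q_r$ with
$$
w_r=\frac{\tau_ru-u}{r}-\frac ir\int_0^r\tau_t(au)\,dt .
$$

*Step 1: $q_r-w_r$ is bounded in $L^p$ and tends to $0$.* With $a_r=\tau_{r/2}a$,
$$
q_r-w_r=\frac ir\int_0^r\tau_t(au)\,dt-\frac{e^{ira_r}-1}{r}\,u .
$$
Each of the two terms has $L^p(\mathbb R^N)$ norm at most $K\|u\|_{L^p}$. Each also tends to $iau$ in $L^p$ as $r\searrow0$. For the first, this is continuity of translations in $L^p$. The second differs from $ia_ru$ by at most $rK^2|u|/2$, and
$$
a_ru=\tau_{r/2}(au)+a_r\,(u-\tau_{r/2}u)\longrightarrow au\quad\text{in }L^p,
$$
again by continuity of translations.

The norms $|\cdot|$ and $|\cdot|_p$ on $\mathbb C$ are equivalent. By the triangle inequality, it therefore remains to prove
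$$
\|w_r\|_{U_r}\le\|T\|_U\qquad\text{and}\qquad\liminf_{r\searrow0}\|w_r\|_{U_r}\ge\|T\|_U.\tag{4}
$$

*Step 2: proof of (4).* For a real $\varphi\in C_c^\infty(U_r)$, put
$$\varphi_r=\frac1r\int_0^r\tau_{-t}\varphi\,dt.$$
Then $\varphi_r\in C_c^\infty(U)$ by the definition of $U_r$, and $\|\varphi_r\|_{L^{p'}}\le\|\varphi\|_{L^{p'}}$ by Minkowski's inequality. Since $\partial_\omega\varphi_r=(\varphi-\tau_{-r}\varphi)/r$,
$$
\langle T,\varphi_r\rangle=\int u\,\frac{\tau_{-r}\varphi-\varphi}{r}\,dy-i\int au\,\varphi_r\,dy=\int w_r\,\varphi\,dy.\tag{5}
$$
Take real parts and the supremum over $\|\varphi\|_{L^{p'}}\le1$. This gives $\|\Re w_r\|_{U_r}\le\|\Re T\|_U$.

Conversely, fix a real $\varphi\in C_c^\infty(U)$ with $\|\varphi\|_{L^{p'}}\le1$. It is supported in $U_r$ for small $r$, and $\varphi_r\to\varphi$ in $C_c^\infty(U)$. So (5) gives
$$
\liminf_{r\searrow0}\|\Re w_r\|_{U_r}\ge\lim_{r\searrow0}\langle\Re T,\varphi_r\rangle=\langle\Re T,\varphi\rangle .
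$$
The supremum of the right-hand side over $\varphi$ is $\|\Re T\|_U$. Both arguments apply equally to the imaginary parts, and (4) follows. ∎

## 4. Proof of the formula

For an open set $U$, let
$$V(U)=\{(x,y):\ [x,y]\subset U\}.$$
This is an open subset of $U\times U$.

**Theorem 2.** *Let $A$ be locally bounded and Borel, and let $U\subset\mathbb R^N$ be any bounded open set. If $u\in L^p(U;\mathbb C)$ and $\|D_Au\|_U<\infty$, then $I_s(V(U))$ is finite for $0<s<1$, and*
$$
\lim_{s\nearrow1}I_s(V(U))=Q_{p,N}\,\|D_Au\|_U^p .
$$

*Proof.* Fix $\ell>\operatorname{diam}U$ and put $\varepsilon=p(1-s)$. Write $x=y+r\omega$, apply Tonelli's theorem, and substitute $r=\ell t^{1/\varepsilon}$:
$$
I_s(V(U))=\frac1p\int_{\mathbb S}\int_0^\ell g(r,\omega)^p\,\varepsilon r^{\varepsilon-1}\,dr\,d\omega
=\frac{\ell^\varepsilon}{p}\int_{\mathbb S}\int_0^1g(\ell t^{1/\varepsilon},\omega)^p\,dt\,d\omega.\tag{6}
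$$
By the Lemma and (3), the last integrand is bounded uniformly in $s$, $t$ and $\omega$. For $0<t<1$ it tends to $\|\omega\cdot D_Au\|_U^p$ as $\varepsilon\searrow0$. Dominated convergence and (3) finish the proof. ∎

*Proof of Theorem 1.* Fix an open ball $B\supset\overline\Omega$. We first extend $u$ to a function in $L^p(B)$ such that $\|D_Au\|_B<\infty$ and the measure $m$ of (2) satisfies $m(\partial\Omega)=0$.

In case (a), the definition of an extension domain provides this, since $m=|Du|_A$.

In case (b), $A$ is bounded on $B$, so $\nabla u=D_Au+iAu\in L^p(\Omega)$. Extend $u$ to a function in $W^{1,p}(\mathbb R^N)$. Then $D_Au\in L^p(B)$, and $m(\partial\Omega)=0$ because a Lipschitz boundary has Lebesgue measure zero.

Now $V(\Omega)\subset\Omega\times\Omega$, while $\Omega\times\Omega$ and $V(B\setminus\overline\Omega)$ are disjoint subsets of $V(B)=B\times B$. Hence
$$
I_s(V(\Omega))\le I_s(\Omega\times\Omega)\le I_s(V(B))-I_s\big(V(B\setminus\overline\Omega)\big).
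$$
By Theorem 2, the left side tends to $Q_{p,N}\,m(\Omega)$ and the right side tends to $Q_{p,N}\,m(\overline\Omega)$. Since $m(\partial\Omega)=0$, both limits equal $Q_{p,N}\|D_Au\|_\Omega^p$. ∎

## 5. Complements

These remarks are not needed for Theorem 1.

**General kernels.** Let $\rho_n\ge0$ satisfy
$$\int_0^\infty\rho_n(r)r^{N-1}dr\to1,\qquad\int_\delta^\infty\rho_n(r)r^{N-1}dr\to0\quad\text{for every }\delta>0.$$
In the setting of Theorem 2, the function $G(r)=\int_{\mathbb S}g(r,\omega)^p\,d\omega$ is bounded and tends to $pQ_{p,N}\|D_Au\|_U^p$ as $r\searrow0$. Therefore
$$
\iint_{V(U)}\frac{\big|u(x)-e^{i(x-y)\cdot A(\frac{x+y}2)}u(y)\big|_p^p}{|x-y|^p}\,\rho_n(|x-y|)\,dx\,dy
=\int_0^\infty G(r)\rho_n(r)r^{N-1}dr\longrightarrow pQ_{p,N}\|D_Au\|_U^p .
$$
Under the hypotheses of Theorem 1, the same inclusions give the corresponding limit on $\Omega\times\Omega$. Together with the next remark, this recovers [PSV, Theorems 4.1 and 4.2].

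**$BV_A$ functions on Lipschitz domains.** Let $\Omega$ be bounded and Lipschitz, and let $u\in BV_A(\Omega)$. Since $Au\in L^1(\Omega)$, we have $u\in BV(\Omega)$. By [AFP, Proposition 3.21], $u$ has an extension in $BV(\mathbb R^N)$ with $|Du|(\partial\Omega)=0$. On $B$, the distributions $D_Au$ and $Du$ differ by an $L^1$ function, so $m$ is finite and $m(\partial\Omega)=0$. The proof of (a) therefore applies.

**The converse.** The limit formula of Theorem 2 also holds when $u\in L^p(U)$ and $\|D_Au\|_U=\infty$. In that case
$$\{\xi\in\mathbb R^N:\|\xi\cdot D_Au\|_U<\infty\}$$
is a proper linear subspace, so $\|\omega\cdot D_Au\|_U=\infty$ for almost every $\omega$. The Lemma does not assume finiteness, and Fatou's lemma in (6) gives $I_s(V(U))\to\infty$.

Consequently, let $\Omega$ be any bounded open set and let $u\in L^p(\Omega)$ satisfy $\liminf_{s\nearrow1}I_s(\Omega\times\Omega)<\infty$. Then $u\in W^{1,p}_A(\Omega)$ if $p>1$, and $u\in BV_A(\Omega)$ if $p=1$.
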